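# A short proof of the sparsification lower bound for List H-Coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jansen, Okrasa, Pieterse and Rzążewski proved that if H is not a bi-arc graph, then List H-Coloring on n vertices has no generalized kernel of size O(n^{2−ε}), unless NP ⊆ coNP/poly. We give a short proof of this theorem by a reduction from 4-SAT. The graph we construct consists of copies of one fixed tree, with edges added between their leaves. A single shortest-path argument replaces the main case analysis of the original proof.

## 1. Introduction

Fix a finite undirected graph $H$, possibly with loops. An instance of *List $H$-Coloring* is a graph $G$ with lists $L(v)\subseteq V(H)$. The question is whether $G$ has a *coloring*, that is, a map $f\colon V(G)\to V(H)$ that sends edges to edges and satisfies $f(v)\in L(v)$ for all $v$. Feder, Hell and Huang [8] proved that the problem is in P if $H$ is a *bi-arc graph*, and NP-complete otherwise. All we need about bi-arc graphs is Fact B below.

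A *generalized kernel* of size $g(n)$ is a polynomial-time algorithm that maps each instance with parameter $n$ to an equivalent instance of some fixed problem, using at most $g(n)$ bits.

**Theorem 1** (Chen, Jansen, Okrasa, Pieterse, Rzążewski [4]). *Let $H$ be an undirected graph, possibly with loops, that is not a bi-arc graph, and let $\varepsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, List $H$-Coloring parameterized by the number $n$ of vertices has no generalized kernel of size $O(n^{2-\varepsilon})$.*

### Previous work

Jansen and Pieterse [10] proved the case of complete graphs $H$. To our knowledge, [4] contains the only proof of the general theorem, and later work such as [1, 11] quotes it from there. That proof, in its arXiv version, has five parts:

1. a nine-step cross-composition from Clique into an annotated version of List $P_4$-Coloring;
2. a long nested case analysis of a minimal asteroid, which finds an "extended $P_4$ gadget";
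3. inequality gadgets, built on a gadget imported from [7], with separate constructions for $C_6$ and $C_8$;
4. a gadget of unbounded arity, adapted from Jaffke and Jansen;
5. a transfer from bipartite to general $H$ through "consistent instances".

### What is new

We give a new proof of Theorem 1 at full strength. It uses no annotated problem, no inequality gadget and no gadget of unbounded arity.

As noted in [4], the classical reduction from 3-Coloring is useless for sparsification because it spends new vertices on every edge. We spend vertices only on *variables*, and each constraint costs one edge (Proposition 3). What makes this possible is a suitably placed $P_4$ (Lemma 2), which we read off an induced cycle or a shortest path.

Several ingredients have precedents.

- Letting a $P_4$ govern the dense part of the instance comes from [4]. Walks that travel around an asteroid appear in [4, 7].
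- One-sided avoiding walks and their path gadgets are used by Hell and Rafiey [9]. In one of the two cases of their NP-hardness proof for digraphs, they use what amounts to two of our "legs" joined by an edge, with fresh copies for each constraint. We show that for undirected graphs this case can always be arranged, and we share the legs among all constraints.
- Grouping variables into tuples to transfer kernel lower bounds from SAT is also used in [3, Appendix A].

## 2. Two cited facts

**Fact A** (Dell and van Melkebeek [6]). *Let $\varepsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, 4-SAT parameterized by the number $m$ of variables has no generalized kernel of size $O(m^{4-\varepsilon})$.*

Let $H^*$ be the bipartite graph with sides $\{v':v\in V(H)\}$ and $\{v'':v\in V(H)\}$, in which $u'v''$ is an edge exactly when $uv\in E(H)$. Two vertex sets are *anticomplete* if no vertex of one is adjacent to a vertex of the other.

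**Fact B** (Feder, Hell and Huang [7, 8]). *If $H$ is not a bi-arc graph, then $H^*$ contains an induced cycle of length at least 6 or a special edge-asteroid.*

A *special edge-asteroid* consists of edges $e_i=\{u_i,v_i\}$ and $u_i$–$u_{i+1}$ paths $P_i$, indexed modulo $2k+1$ for some $k\ge1$, with all $u_i$ on the same side. The sets $W_i=V(P_i)\cup e_i\cup e_{i+1}$, which are connected, must satisfy:

- **(S1)** $e_i$ is anticomplete to $W_{i+k}$ for every $i$. Equivalently, $W_i$ is anticomplete to $e_{i+k+1}$ for every $i$.
- **(S2)** $e_0$ is anticomplete to $W_1\cup\dots\cup W_{2k-1}$.

Fact B is also the starting point of [4]. In place of Fact A, that paper cites the cross-composition theorem of [2]. The appendix derives Fact A from that theorem in a few lines, so our proof needs no outside result beyond those used in [4].

## 3. The reduction

For vertices $p,\bar p$ and vertex sets $Q,\bar Q$ of a graph, write
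$$(p,Q)\Rightarrow(\bar p,\bar Q)$$
if there are a walk $p=p_0,\dots,p_r=\bar p$ and, for each $q\in Q$, a walk $q=q_0,\dots,q_r$ of the same length ending in $\bar Q$, such that
$$p_i\text{ is not adjacent to }q_{i+1}\qquad(0\le i<r).$$
We read $\Rightarrow$ as "reaches", and we write $q$ for $\{q\}$. The relation is transitive, by concatenating walks. It is also preserved when $Q$ is replaced by a subset.

**Lemma 2.** *If $H$ is not a bi-arc graph, then it has a set $T$ of three vertices, and vertices $a,b,c,d$ (not necessarily distinct), such that:*

1. *$ab$, $bc$ and $cd$ are edges, and $ad$ is not;*
2. *for every $t\in T$, both $(t,T\setminus t)\Rightarrow(a,c)$ and $(t,T\setminus t)\Rightarrow(d,b)$.*

We prove the lemma in Section 4.

A *conflict system* consists of variables, which take values in a three-element set, and of *conflicts*. A conflict is a constraint "not both $x=s$ and $y=t$", where $x,y$ are variables, possibly the same one, and $s,t$ are values.

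**Proposition 3.** *Let $H$ be a fixed graph that is not a bi-arc graph. A conflict system with $N$ variables can be transformed in polynomial time into an equivalent instance of List $H$-Coloring with $O(N)$ vertices.*

*Proof.* Take $T,a,b,c,d$ from Lemma 2, and identify the three values with the elements of $T$.

For $t\in T$, consider the three walks that witness $(t,T\setminus t)\Rightarrow(a,c)$. Their length $r$ is positive, since two of them start apart and end together. The *left $t$-leg* is a path $w_0,\dots,w_r$ in which the list of $w_i$ consists of the vertices in position $i$ of these walks. Call $w_0$ its *root* and $w_r$ its *foot*. The root has list $T$, and the leg behaves as follows.

- If the root has color $t$, the leg has exactly one coloring, and **the foot gets $a$**. Indeed, let $p_0,\dots,p_r$ be the walk from $t$. The only neighbor of $p_i$ in the list of $w_{i+1}$ is $p_{i+1}$.
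- If the root has any other color, **the foot can get $c$**, by following the walk from that color.

Define the *right $t$-leg* in the same way from $(t,T\setminus t)\Rightarrow(d,b)$. Its foot gets $d$ if the root has color $t$, and can get $b$ otherwise.

Now construct $G$.

- For each variable $x$, take a left and a right $t$-leg for every $t\in T$, and identify the six roots into one vertex $x$.
- For each conflict "not both $x=s$ and $y=t$", join the foot of the left $s$-leg of $x$ to the foot of the right $t$-leg of $y$.

The legs depend only on $H$, so $G$ has $O(N)$ vertices.

In any coloring of $G$, the colors of the roots satisfy the conflict system. Otherwise the edge of a violated conflict would be mapped to the non-edge $ad$.

Conversely, color the roots by a satisfying assignment, and color each leg along the walk that starts at the color of its root. Every conflict edge then receives one of the pairs $(a,b)$, $(c,b)$, $(c,d)$. All three are edges of $H$. ∎

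**Proof of Theorem 1.** Let $\varphi$ be a 4-SAT formula with $m$ variables. By repeating literals, we may assume that every clause has exactly four. For each ordered pair of literals $\ell,\ell'$, create a variable $x_{\ell,\ell'}$ with three values: *pick the first literal*, *pick the second literal*, and *pass*. Add conflicts saying that:

- no two variables pick complementary literals;
- for each clause $\ell_1\vee\ell_2\vee\ell_3\vee\ell_4$, the variables $x_{\ell_1,\ell_2}$ and $x_{\ell_3,\ell_4}$ do not both pass.

Given a satisfying assignment of $\varphi$, let each variable pick a true literal if it has one, and pass otherwise. This satisfies the conflict system. Conversely, in any solution of the system the picked literals are consistent, and making them true satisfies $\varphi$.

The system has $4m^2$ variables. By Proposition 3, we obtain in polynomial time an instance of List $H$-Coloring that is equivalent to $\varphi$ and has $n=O(m^2)$ vertices. We may assume $\varepsilon<2$. A generalized kernel of size $O(n^{2-\varepsilon})$ would then compress $\varphi$ to $O(m^{4-2\varepsilon})$ bits. By Fact A, this implies $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. ∎

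## 4. Proof of Lemma 2

It suffices to find $T,a,b,c,d$ in $H^*$, with $T$ contained in one side. Indeed, the projection $v',v''\mapsto v$ is injective on each side, and it preserves both adjacency and non-adjacency between opposite sides. All the required non-adjacencies, namely $ad$ and the pairs $p_iq_{i+1}$, are between opposite sides.

From now on we work in $H^*$. Fact B gives two cases.

### Case 1: an induced cycle

Label the cycle by the integers modulo its length $g$, which is even and at least 6. Put $T=\{-2,0,2\}$ and $(a,b,c,d)=(0,1,2,3)$. Condition 1 holds. Within the cycle we have
$$(-2,\{0,2\})\Rightarrow(-1,1)\qquad\text{and}\qquad(0,\{2,-2\})\Rightarrow(0,-2).$$
The first relation takes one step, since $-2$ is not adjacent to $1$. For the second, use the following walks of length $g-4$:
$$0,1,0,\dots,0;\qquad 2,3,4,\dots,g-2;\qquad g-2,g-3,g-2,\dots,g-2.$$
After their initial vertices, the last two walks stay in $\{3,\dots,g-2\}$, which is anticomplete to $\{0,1\}$.

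By the symmetries of the cycle, the two relations give $(i,i+2)\Rightarrow(i+1,i+3)$ and $(i,i\pm2)\Rightarrow(i,i\mp2)$ for all $i$. So all pairs $(i,i\pm2)$ reach one another. These pairs include $(a,c)$ and $(d,b)$. Each $(t,T\setminus t)$ reaches one of them, by the two displayed relations and the mirror image of the first. This proves condition 2.

### Case 2: a special edge-asteroid

Every relation in this case comes from one observation.

**Sliding rule.** *Let $A$ and $D$ be anticomplete sets, each inducing a subgraph without isolated vertices. Suppose that $p$ is joined to $\bar p$ by a walk in $A$, and that each $q\in Q$ is joined to a vertex of $\bar Q$ by a walk in $D$. If each of the sets $\{p\}\cup Q$ and $\{\bar p\}\cup\bar Q$ lies within a single side, then $(p,Q)\Rightarrow(\bar p,\bar Q)$.*

Indeed, the lengths of these walks have the same parity. We make them equal by going back and forth along edges inside $A$ or $D$. The required non-adjacencies hold because $A$ and $D$ are anticomplete.

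Put $T=\{u_0,u_1,u_{k+1}\}$ and $R=W_1\cup\dots\cup W_k$. The sets $W_0$ and $R$ are connected. By (S1) and (S2),
$$
\begin{aligned}
&W_0\text{ contains }e_0,e_1\text{ and is anticomplete to }e_{k+1};\\
&R\text{ contains }e_1,e_{k+1}\text{ and is anticomplete to }e_0.
\end{aligned}\tag{1}
$$
In particular, the edges $e_0,e_1,e_{k+1}$ are pairwise anticomplete, hence disjoint, and $|T|=3$. Consider the two pairs
$$X=(u_0,u_{k+1}),\qquad Y=(u_{k+1},u_0).$$

**Step 1: $X$ and $Y$ reach each other.** By (S1), we may slide with $(A,D)=(e_i,W_{i+k})$ and then with $(A,D)=(W_i,e_{i+k+1})$. For every $i$, this gives
$$(u_i,u_{i+k})\Rightarrow(u_i,u_{i+k+1})\Rightarrow(u_{i+1},u_{i+k+1}).\tag{2}$$
As $i$ runs through all residues, these relations form a closed chain. The chain contains $X$, as the middle pair for $i=0$, and $Y$, as the first pair for $i=k+1$.

**Step 2: each $(t,T\setminus t)$ reaches $X$ or $Y$.**

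- Sliding with $(A,D)=(e_0,R)$ gives $(u_0,\{u_1,u_{k+1}\})\Rightarrow X$.
- Sliding with $(A,D)=(e_{k+1},W_0)$ gives $(u_{k+1},\{u_0,u_1\})\Rightarrow Y$.
- For $1\le i\le k$, both sets $A$ used in (2) lie in $R$, so they are anticomplete to $e_0$. We may therefore add $e_0$ to $D$, and add $u_0$ to $Q$ and $\bar Q$. Chaining these relations for $i=1,\dots,k$ gives
$$(u_1,\{u_{k+1},u_0\})\Rightarrow(u_{k+1},\{u_{2k+1},u_0\})=Y.$$

**Step 3: choosing $a,b,c,d$.** Let $z_1,\dots,z_r$ be a shortest path from $e_0$ to $e_{k+1}$ within the connected set $W_0\cup R$. These two edges are anticomplete, and by (1) no vertex of $W_0\cup R$ has neighbors in both. Hence $r\ge4$.

Write $e_0=\{z_0,z_1\}$ and $e_{k+1}=\{z_r,z_{r+1}\}$. Then $z_0,\dots,z_{r+1}$ is an induced path, since a chord would give either a shorter path or a triangle, and $H^*$ is bipartite. So
$$(a,b,c,d)=(z_1,z_2,z_3,z_4)$$
satisfies condition 1. The sliding rule gives
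$$
\begin{aligned}
X&\Rightarrow(a,c), &&\text{with } A=\{z_0,z_1\},\ D=\{z_3,\dots,z_{r+1}\};\\
Y&\Rightarrow(d,b), &&\text{with } A=\{z_4,\dots,z_{r+1}\},\ D=\{z_0,z_1,z_2\}.
\end{aligned}
$$
Together with Steps 1 and 2, this proves condition 2. ∎

This completes the proof of Theorem 1.

## Appendix: Fact A from the cross-composition theorem

This appendix is not needed above. It shows that citing Fact A does not conceal a difficult composition. For other short proofs of bounds from [6], see Dell and Marx [5].

By [2, Theorem 3.8], Fact A follows from any polynomial-time algorithm with this property: given $\tau$ instances of 3-SAT, each of length at most $h$, it outputs a 4-SAT formula with $\tau^{1/4}h^{O(1)}$ variables that is satisfiable exactly when some input is.

By repeating inputs and renaming variables, assume that the inputs are $\varphi_{ijkl}$ for $i,j,k,l\in\{1,\dots,s\}$, where $s=\lceil\tau^{1/4}\rceil$, and that they use the same $h$ variables. Add selector variables $\alpha_i,\beta_j,\gamma_k,\delta_l$. Also add a variable $y_{l,C}$ for each $l$ and each of the $O(h^3)$ possible clauses $C$. Take the following clauses:

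1. $\alpha_1\vee\dots\vee\alpha_s$, and likewise for $\beta$, $\gamma$ and $\delta$;
2. $\neg\delta_l\vee\neg y_{l,C}\vee C$, for all $l$ and $C$;
3. $\neg\alpha_i\vee\neg\beta_j\vee\neg\gamma_k\vee y_{l,C}$, whenever $C$ is a clause of $\varphi_{ijkl}$.

A satisfying assignment makes some $\alpha_i,\beta_j,\gamma_k,\delta_l$ true, and therefore satisfies $\varphi_{ijkl}$. Conversely, a satisfying assignment of $\varphi_{ijkl}$ extends to the new formula: make exactly these four selectors true, and make $y_{l',C}$ true exactly when $C$ is a clause of $\varphi_{ijkl'}$.

Clauses of type 3 have four literals. The other clauses have total length $O(sh^3)$, so splitting them in the standard way adds $O(sh^3)$ variables. The resulting 4-SAT formula has $O(sh^3)$ variables, as required. ∎
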